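\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\LM}{LM}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{S\MakeLowercase{ym}$\times$GL-Noetherianity with nilpotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Infinite powers of $\GL$-varieties are topologically Noetherian under the product of the infinite symmetric and general linear groups. Their coordinate rings, however, have many equivariant prime ideals that this topology cannot distinguish. We prove that the full equivariant spectrum is Noetherian, in characteristic zero, for powers of a $\GL$-scheme of degree at most one over an arbitrary finitely generated base. These spectra involve the geometry of tensors of all degrees at once. We also show that dropping the degree hypothesis, or passing from equivariantly radical ideals to all ideals, would solve the Noetherianity problem for $\GL$-algebras.
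\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sym$\times$GL-Noetherianity and equivariant primes}
Let $K$ be a field of characteristic zero and set $G:=\Sym\times\GL$. Chiu, Danelon, Draisma, Eggermont and Farooq \cite{cddef} proved that $Z^\NN$ is topologically $G$-Noetherian for every $\GL$-variety $Z$. In algebraic terms, ascending chains of $G$-stable ideals of $K[Z^\NN]$ that are radical in the ordinary sense stabilise.

Equivariant commutative algebra calls for a larger class of ideals. We call a $G$-stable ideal a \emph{$G$-ideal}. A proper $G$-ideal $I$ is \emph{$G$-prime} if $JJ'\subseteq I$ implies $J\subseteq I$ or $J'\subseteq I$ for all $G$-ideals $J,J'$. A $G$-ideal $I$ is \emph{$G$-radical} if $J^2\subseteq I$ implies $J\subseteq I$ for all $G$-ideals $J$. The $G$-primes, with the Zariski topology, form the \emph{$G$-spectrum}.

The quotient by an equivariant prime may have nilpotents. For instance, $(x_1^2,x_2^2,\ldots)$ is a $\Sym$-prime of $K[x_1,x_2,\ldots]$ \cite{ns}. For each of the two groups separately, the equivariant spectrum is known to be Noetherian. For $\Sym$ this follows from Cohen's theorem \cite{cohen}, and for $\GL$ it is a theorem of Snowden \cite{snowden}. This paper treats their product.

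\subsection{Our result: Noetherianity of the equivariant spectrum}
Given $\GL$-algebras $A$ and $B$, we put
\[
R_n:=B\otimes A^{\otimes n},\qquad R:=B\otimes A^{\otimes\NN}=\bigcup_n R_n .
\]
The copies of $A$ are called \emph{rows}. The group $\Sym$ permutes the rows, and $\GL$ acts diagonally. If $A=K[Z]$ and $B=K[Y]$, then $R=K[Y\times Z^\NN]$.

\begin{thm}[Main Theorem]\label{thm:main}
Let $A$ and $B$ be finitely generated $\GL$-algebras over a field of characteristic zero, with $A$ generated in degrees at most one. Then every ascending chain of $G$-radical ideals of $R=B\otimes A^{\otimes\NN}$ stabilises. Consequently, the $G$-spectrum of $R$ is Noetherian, and every $G$-radical ideal is a finite intersection of $G$-primes.
\end{thm}

The basic case is the ring $K[x_{ij}\mid i,j\in\NN]$ of \cite[Example 1.2]{cddef}, where $\Sym$ permutes the rows of the matrix $(x_{ij})$ and $\GL$ acts on all rows simultaneously. Two examples show how much larger its $G$-spectrum is than the space of irreducible $G$-stable subvarieties.

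\begin{ex}\label{ex:thick}
Fix $c\geq1$ and consider the homomorphism
\[
K[x_{ij}]\longrightarrow K[u_j,t_i,z_{ij}]\Big/\sum_i (z_{i1},z_{i2},\ldots)^c,\qquad x_{ij}\mapsto t_iu_j+z_{ij}.
\]
Its kernel $I_c$ expresses that all rows lie in a fixed infinitesimal neighbourhood of a common line. It is $G$-prime, because in the target two nonzero elements supported on disjoint sets of rows have a nonzero product. The power $(x_{11}x_{22}-x_{12}x_{21})^k$ lies in $I_c$ if and only if $k\geq 2c-1$. So the $I_c$ are distinct, although each of them defines the variety of matrices of rank at most one.
\end{ex}

\begin{ex}\label{ex:forms}
Fix $d\geq1$, and let $X$ be an irreducible $\GL$-variety of forms of degree $d$, such as the closure of the set of forms of a given Waring rank. The construction in Section~\ref{ssec:limitsproof} attaches to $X$ a $G$-prime of $K[x_{ij}]$ from which $X$ can be recovered. This prime contains every $x_{ij}^{d+1}$, so its zero set consists of the zero matrix alone. Thus the varieties of forms of all degrees appear in the $G$-spectrum, above a single point of the space of matrices.
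\end{ex}

\subsection{A geometric version: tuples of schemes}
To detect $G$-primes we replace tuples of points by tuples of \emph{schemes}. A \emph{configuration} is, roughly, a point of $Y$ together with a sequence of closed subschemes of a finite-dimensional super version of $Z$. Each of these subschemes is either a reduced point or is repeated infinitely often. See Definition~\ref{de:conf}, where we also define what it means for an equation to vanish on a configuration. Configurations satisfy a Nullstellensatz for $G$-radical ideals (Proposition~\ref{prop:null}), which reduces the Main Theorem to the following statement. In it, $\bV=K^{\infty|\infty}$.

\begin{thm}\label{thm:geom}
Let $A$ and $B$ be as in the Main Theorem. Every subset $\mathcal F\subseteq R(\bV)$ has a finite subset $\mathcal F_0$ such that $\mathcal F$ vanishes on every configuration on which $\mathcal F_0$ vanishes.
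\end{thm}

There is no bound here on the number of variables, on the degrees of the equations of the subschemes, or on the order of their nilpotents.

\subsection{The limits of the Main Theorem}
The \emph{Noetherianity problem} asks whether, in characteristic zero, every finitely generated $\GL$-algebra satisfies the ascending chain condition on $\GL$-ideals; see \cite{draisma,ganapathy,nss}. One would like to have the Main Theorem for all $G$-ideals and for all finitely generated $A$. We prove neither extension. In particular, we do not recover \cite{cddef} for $Z$ of degree at least two. The next result shows that either extension would already solve the Noetherianity problem.

\begin{thm}\label{thm:limits}
Let $C$ be a finitely generated $\GL$-algebra.
\begin{enumerate}
\item There is a $\GL$-algebra $A$, finitely generated in degrees at most one, such that the poset of $\GL$-ideals of $C$ embeds into the poset of $G$-ideals of $A^{\otimes\NN}$. If $C=S(S^dV)$ with $d\geq1$, then one may take $A^{\otimes\NN}=K[x_{ij}]$.
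\item The poset of proper $\GL$-ideals of $C$ embeds into the poset of $G$-primes of $C^{\otimes\NN}$.
\end{enumerate}
\end{thm}

The embedding for $S(S^dV)$ works over any infinite field. Ganapathy \cite{ganapathy} showed that $S(S^2V)$ is not $\GL$-Noetherian in characteristic two. Hence $K[x_{ij}]$ has an infinite ascending chain of $G$-ideals over every infinite field of characteristic two.

\subsection{Relation to existing literature}
For $A=K$ the Main Theorem is Snowden's theorem \cite{snowden}, which refines Draisma's theorem \cite{draisma}. When $\GL$ acts trivially, it follows from the $\Sym$-Noetherianity theorem of Cohen, Aschenbrenner--Hillar and Hillar--Sullivant \cite{cohen,ah,hs}. Nagpal and Snowden \cite{ns} classified the $\Sym$-primes of $K[x_1,x_2,\ldots]$. Their description by finitely many distinguished points and infinitely repeated thick points is the model for our configurations, and for the primes in Theorem~\ref{thm:limits}(2). For the product of the two groups, the theorem of \cite{cddef} and its extension to algebraic representations by Danelon \cite{danelon} concern reduced subschemes only.

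The proof in \cite{cddef} is an induction on the polynomial functors occurring in a row. Here a row carries functors of unbounded degree, as in Example~\ref{ex:forms}, and we use a limit argument instead. It rests on Draisma's theorem, Higman's lemma, and Snowden's discovery that super vector spaces detect nilpotence. The use of bounded-degree ultraproducts is borrowed from Erman, Sam and Snowden \cite{ess}. Combining generic initial ideals with Draisma's theorem is an idea of Draisma, Laso\'n and Leykin \cite{dll}.

\subsection{Organisation of this paper}
Section~\ref{sec:conf} introduces configurations and proves the Nullstellensatz. Section~\ref{sec:limit} contains the central result, the Limit Theorem~\ref{thm:limit}. There we attach a single limit ideal to a sequence of configurations, and show that it accounts for all equations that hold in the limit, however many rows they involve. This ideal has a finite Gr\"obner basis up to symmetry, with coefficients that are tensors of bounded degree. Draisma's theorem then lets us specialise from the limit back to almost every term of the sequence. In Section~\ref{sec:proof} we deduce the theorems above.

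\subsection{Notation and conventions}
\begin{itemize}
\item We write $\NN=\{1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. Unadorned tensor products are over $K$.
\item $\Sym=\bigcup_n\Sym([n])$ and $\GL=\bigcup_n\GL_n(K)$. The monoid of strictly increasing maps $\NN\to\NN$ is denoted by $\Inc$.
\item A \emph{polynomial functor} is a possibly infinite direct sum of Schur functors. We identify it with the representation of $\GL$ obtained by evaluating at $K^\infty$. We write $V$ for the identity functor and $S(P)$ for the symmetric algebra on $P$.
\item A \emph{$\GL$-algebra} is a commutative algebra in polynomial functors. It is \emph{finitely generated} if it is a quotient of $S(P)$ with $P$ of finite length. It is so \emph{in degrees at most one} if one can take $P=K^r\oplus V^{\oplus m}$.
\item For a $G$-ideal $I\subseteq R$ we put $I_n:=I\cap R_n$.
\end{itemize}

\section{Configurations}\label{sec:conf}

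\subsection{Super vector spaces}
A polynomial functor can be evaluated at any super vector space $W=W_0\oplus W_1$. Evaluation is exact and respects tensor products, so it turns $\GL$-algebras into supercommutative algebras. If $T$ is a commutative $K$-algebra, then an even $T$-linear map $T\otimes U\to T\otimes W$ induces maps $T\otimes P(U)\to T\otimes P(W)$, naturally in $P$. We fix $\bV=\bV_0\oplus\bV_1$ with even basis $e_1,e_2,\ldots$ and odd basis $\epsilon_1,\epsilon_2,\ldots$. Fields are regarded as purely even.

We will use the following two results.

\begin{thm}[{\cite{draisma}; see also \cite[\S2.6]{snowden}}]\label{thm:draisma}
If $C$ is a finitely generated $\GL$-algebra, then the $\GL$-stable ideals of $C(K^\infty)$ that are radical in the ordinary sense satisfy the ascending chain condition.
\end{thm}

\begin{thm}[{\cite[\S3]{snowden}}]\label{thm:snowden}
Let $C$ be any $\GL$-algebra and $F\subseteq C$ a subfunctor of finite length. If $F^N\neq0$ for all $N$, then $F(W)$ contains a non-nilpotent element for some finite-dimensional super vector space $W$.
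\end{thm}

The latter is stated over $\mathbb Q$ in \cite{snowden}. It applies over $K$ because $F$ is spanned by a $\mathbb Q$-subrepresentation of finite length.

\subsection{Configurations and their equations}
In this subsection and the next, $A$ and $B$ are arbitrary $\GL$-algebras.

\begin{de}\label{de:conf}
A \emph{configuration} $p$ consists of
\begin{itemize}
\item a field $L\supseteq K$ and a finite-dimensional super vector space $W$ over $K$;
\item a homomorphism of superalgebras $y\colon B(W)\to L$; and
\item proper, $\mathbb Z/2$-graded ideals $\fa_1,\fa_2,\ldots$ of $A_L(W):=L\otimes A(W)$, each of which has codimension one or occurs infinitely often in the sequence.
\end{itemize}
For an injection $\iota\colon[n]\to\NN$, the map $y$ and the quotient maps define
\[
\ev_\iota\colon L\otimes R_n(W)\longrightarrow A_L(W)/\fa_{\iota(1)}\otimes_L\cdots\otimes_L A_L(W)/\fa_{\iota(n)}.
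\]
An element $f\in R_n(\bV)$ \emph{vanishes on $p$} if $\ev_\iota(gf)=0$ for all injections $\iota$ and all even $L$-linear maps $g\colon L\otimes\bV\to L\otimes W$.
\end{de}

Since the $\fa_i$ are proper, this notion is unchanged if we regard $f$ as an element of $R_{n+1}(\bV)$. We say that a $G$-ideal $I$ vanishes on $p$ if all elements of $I(\bV)$ do. Every $g$ maps $L\otimes I_n(\bV)$ into $L\otimes I_n(W)$, and a surjective $g$ maps it onto that space. So $I$ vanishes on $p$ if and only if $\ev_\iota(I_n(W))=0$ for all $n$ and $\iota$.

\subsection{The Nullstellensatz}
We need a version of the Erd\H{o}s--Rado sunflower lemma.

\begin{lm}\label{lm:sunflower}
Fix $n$ and $N$. Every sufficiently long sequence of injections $[n]\to\NN$ has a subsequence of length $N$ whose members agree on a subset $H\subseteq[n]$ and map $[n]\setminus H$ to pairwise disjoint sets.
\end{lm}

\begin{proof}
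The case $n=0$ is trivial. For $n>0$, take a maximal subsequence with pairwise disjoint images. If it has at least $N$ members, we are done. Otherwise all images meet a fixed set of fewer than $nN$ elements. Then a fraction at least $1/(n^2N)$ of the injections take the same value at the same argument. Delete that argument and apply induction.
\end{proof}

\begin{prop}\label{prop:null}
Let $I$ be a $G$-radical ideal of $R$, and let $J\not\subseteq I$ be a $G$-ideal. Then there is a configuration on which $I$ vanishes and $J$ does not.
\end{prop}

\begin{proof}
Choose a subfunctor $E\subseteq J_n$ of finite length with $E\not\subseteq I$. No power of the $G$-ideal generated by $E$ lies in $I$. Hence there are arbitrarily long products $\sigma_1E\cdots\sigma_NE\not\subseteq I$ with $\sigma_j\in\Sym$, and no subproduct of such a product lies in $I$.

Apply Lemma~\ref{lm:sunflower} to the restrictions of the $\sigma_j$ to $[n]$. Some subset $H$ occurs for infinitely many $N$, and after renumbering the rows we have $H=[c]$. Write $n=c+e$, and let $E_j$ be the copy of $E$ on the rows $1,\ldots,c$ and $c+(j-1)e+1,\ldots,c+je$. Since $I$ is $\Sym$-stable,
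\begin{equation}\label{eq:petals}
E_1E_2\cdots E_N\not\subseteq I_{c+Ne}\qquad\text{for all }N.
\end{equation}
Adding an unused row to $E$ preserves this property, so we may assume that $e\geq1$.

Let $U$ be a second vector space variable, and define
\[
\mathcal D(V,U):=\bigoplus_{N\geq0}\Big((R_{c+N}/I_{c+N})(V)\otimes U^{\otimes N}\Big)_{\Sym([N])},
\]
where $\Sym([N])$ permutes the last $N$ rows and the factors $U$. Because $I$ is a $G$-ideal, this is a quotient algebra of $R_c(V)\otimes S(A(V)\otimes U)$. Let $F(V,U)$ be the image of $E(V)\otimes U^{\otimes e}$ in it. For $U=K^{Ne}$, the subspace of $\mathcal D(V,U)$ of $U$-weight $(1,\ldots,1)$ is $(R_{c+Ne}/I_{c+Ne})(V)$. So \eqref{eq:petals} shows that $F^N\neq0$ for all $N$, and this remains true after setting $U=V$.

Theorem~\ref{thm:snowden} now yields a finite-dimensional $W$ and a non-nilpotent element of $F(W,W)$. Choosing a prime ideal that avoids this element, we obtain a homomorphism
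\[
\chi\colon\mathcal D(W,W)\to L
\]
to a field, which kills all odd elements and is nonzero on $F(W,W)$.

The restriction of $\chi$ to $R_c(W)$ is given by homomorphisms $y\colon B(W)\to L$ and $z_1,\ldots,z_c\colon A_L(W)\to L$. For homogeneous $w\in W$ and $b\in A(W)$, define an $L$-linear form on $A_L(W)$ by $\psi_{w,b}(a):=\chi(ab\otimes w)$. It is supported on a single parity. The common kernel $\fa$ of these forms is therefore a graded ideal. For $f\in R_{c+N}(W)$ we have
\begin{multline}\label{eq:signs}
(y\otimes z_1\otimes\cdots\otimes z_c\otimes\psi_{w_1,b_1}\otimes\cdots\otimes\psi_{w_N,b_N})(f)\\
=\pm\chi\big(f\cdot(1\otimes b_1\otimes\cdots\otimes b_N)\otimes w_1\otimes\cdots\otimes w_N\big).
\end{multline}
Indeed, if we decompose $f$ by the parities of all its tensor factors, then the same single component contributes to both sides.

Take $N=e$, all $b_j=1$ and $f\in E(W)$. For suitable $f$ and $w_j$ the right-hand side of \eqref{eq:signs} is nonzero. Hence $\fa$ is proper, and $J$ does not vanish on the configuration given by $y$ and the ideals
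\[
\ker z_1,\ \ldots,\ \ker z_c,\ \fa,\ \fa,\ \ldots.
\]
If instead $f\in I_{c+N}(W)$, then the right-hand side is always zero. The $\psi_{w,b}$ separate the elements of $A_L(W)/\fa$, so their tensor products separate the elements of its tensor powers. Thus $\ev_\iota(f)=0$ for the inclusion $\iota\colon[c+N]\to\NN$.

An arbitrary injection $\iota$ extends to some $\sigma\in\Sym$. The evaluation of $\sigma f$ along a long enough inclusion is obtained from $\ev_\iota(f)$ by inserting factors $1$ and permuting the factors, with the usual signs. This operation is injective. Since $I$ is $\Sym$-stable, it vanishes on the configuration.
\end{proof}

\subsection{Orders on monomials}\label{ssec:orders}
Let $A=S(K^r\oplus V^{\oplus m})$. Then $A(\bV)$ is the free supercommutative algebra on even variables $t_1,\ldots,t_r$ and $x_{kj}$ and odd variables $\xi_{kj}$, where $k\in[m]$ and $j\in\NN$. An element $\tau\in\Inc$ acts on $\bV$ by $e_j\mapsto e_{\tau(j)}$ and $\epsilon_j\mapsto\epsilon_{\tau(j)}$, and hence on the index $j$ of the variables.

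Order the variables with the $t_i$ first, then by increasing $j$, and for equal $j$ in a fixed manner independent of $j$. Compare two monomials by their exponents at the largest variable where they differ. This is a well-order. It is preserved by $\Inc$, and by multiplication with a monomial as long as the products are nonzero. We write $\LM(a)$ for the largest monomial in a nonzero element $a$.

\begin{lm}\label{lm:higman}
Every set $\mathcal M$ of monomials contains $u_1,\ldots,u_l$ such that each member of $\mathcal M$ is divisible by $\tau u_j$ for some $j\in[l]$ and $\tau\in\Inc$.
\end{lm}

\begin{proof}
Encode a monomial by its exponent vector in $\mathbb Z_{\geq0}^r$ and a finite word over the alphabet $\mathbb Z_{\geq0}^m\times\{0,1\}^m$. By Dickson's lemma and Higman's lemma \cite{higman}, divisibility up to $\Inc$ is a well-quasi-order; compare \cite[Theorem 3.1]{hs}.
\end{proof}

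\section{Limits of configurations}\label{sec:limit}

\subsection{The Limit Theorem}
Throughout this section $A=S(K^r\oplus V^{\oplus m})$ and $B=S(Q)$, with $Q$ of finite length. Fix a non-principal ultrafilter on $\NN$. A statement holds for \emph{almost all} $s$ if the set of $s$ for which it holds belongs to the ultrafilter.

\begin{thm}[Limit Theorem]\label{thm:limit}
Let $p_1,p_2,\ldots$ be configurations. Let $\mathcal P$ be the set of all $f\in R(\bV)$ that vanish on $p_s$ for almost all $s$. Then, for almost all $s$, the whole of $\mathcal P$ vanishes on $p_s$.
\end{thm}

We write $L_s$, $W_s$ and $\fa_{s,i}$ for the field, the super vector space and the ideals of $p_s$.

\subsection{Generic projections}\label{ssec:generic}
We first move all configurations to the same space $\bV$. Consider the ordinary polynomial ring
\[
T_s:=L_s\otimes S\big((\bV_0\otimes W_{s,0}^*)\oplus(\bV_1\otimes W_{s,1}^*)\big)
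\]
and its fraction field $\kappa_s$. The variables of $T_s$ are the matrix entries of a generic even map $\bV\to T_s\otimes W_s$. Composing this map with the data of $p_s$ gives homomorphisms
\[
y_s\colon B(\bV)\to T_s,\qquad
q_{s,i}\colon T_s\otimes A(\bV)\to T_s\otimes_{L_s}\big(A_{L_s}(W_s)/\fa_{s,i}\big).
\]
The monoid $\Gamma$ of even $K$-linear endomorphisms of $\bV$ acts on $T_s$, and these homomorphisms are $\Gamma$-equivariant. The elements of $\Inc\subseteq\Gamma$ act injectively on $T_s$.

Let $\fb_{s,i}\subseteq\kappa_s\otimes A(\bV)$ be the kernel of the $\kappa_s$-linear extension of $q_{s,i}$. We say that $h\in\kappa_s\otimes A(\bV)^{\otimes n}$ \emph{vanishes at} an injection $\iota\colon[n]\to\NN$ if it maps to zero in
\[
\bigotimes_{k\in[n]}\big(\kappa_s\otimes A(\bV)\big)/\fb_{s,\iota(k)},
\]
where the outer tensor product is over $\kappa_s$. The field $L_s$ is infinite, and a tensor product of injective linear maps is injective. Hence $f\in R_n(\bV)$ vanishes on $p_s$ if and only if $(y_s\otimes\id)(f)$ vanishes at every injection.

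\subsection{The limit ideal}
Let $\kappa$ be the ultraproduct of the fields $\kappa_s$. An element $h\in\kappa\otimes A(\bV)^{\otimes n}$ involves finitely many monomials. It is therefore represented by elements $h_s\in\kappa_s\otimes A(\bV)^{\otimes n}$ involving the same monomials, and any two such sequences agree for almost all $s$.

\begin{de}
For $a\in\kappa\otimes A(\bV)$, the \emph{exceptional sets} of $a$ are $X_s(a):=\{i\in\NN\mid a_s\notin\fb_{s,i}\}$. The \emph{limit ideal} $\fb$ consists of all $a$ for which there is an integer $e$ with $|X_s(a)|\leq e$ for almost all $s$. We put $\mathcal A:=(\kappa\otimes A(\bV))/\fb$.
\end{de}

It is immediate that $\fb$ is an ideal. Its definition involves one row at a time, but by the next lemma it controls the equations in any number of rows.

\begin{lm}\label{lm:product}
Let $X_1,X_2,\ldots\subseteq\NN$ be sets of bounded cardinality. Suppose that $h\in\kappa\otimes A(\bV)^{\otimes n}$ has a nonzero image in $\mathcal A^{\otimes_\kappa n}$. Then for almost all $s$ there is an injection $[n]\to\NN\setminus X_s$ at which $h_s$ does not vanish.
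\end{lm}

\begin{proof}
We use induction on $n$. For $n=0$ the claim is that a nonzero element of $\kappa$ has almost all components nonzero. For $n>0$ write
\[
h=\sum_j h_j\otimes c_j+\sum_k h'_k\otimes b_k,
\]
where the sums are finite, the $b_k$ lie in $\fb$, the $c_j$ are linearly independent modulo $\fb$, and $h_1$ has a nonzero image in $\mathcal A^{\otimes_\kappa(n-1)}$. We enlarge almost all $X_s$ so that they contain the exceptional sets of the $b_k$. Their cardinalities remain bounded.

By induction, for almost all $s$ there is an injection $\iota_s\colon[n-1]\to\NN\setminus X_s$ at which $h_{1,s}$ does not vanish. Choose a $\kappa_s$-linear form $\lambda_s$ on the corresponding tensor product of quotients with $\lambda_s(h_{1,s})\neq0$. Let $\mu_j\in\kappa$ be the class of the sequence $(\lambda_s(h_{j,s}))_s$. Since $\mu_1\neq0$, the element $c:=\sum_j\mu_jc_j$ is not in $\fb$.

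Hence for each integer $e$ we have $|X_s(c)|>e$ for almost all $s$. So for almost all $s$ we can pick $i_s\in X_s(c)$ outside $X_s$ and outside the image of $\iota_s$. Extend $\iota_s$ by $n\mapsto i_s$. Applying $\lambda_s\otimes\id$ to the image of $h_s$ gives the class of $c_s$ modulo $\fb_{s,i_s}$, which is nonzero.
\end{proof}

\subsection{A key proposition}
We now show that $\fb$ is described by finitely many tensors of bounded degree. A \emph{parameter ring} is an ordinary polynomial ring $C=S(\Pi(\bV_0,\bV_1))$, where $\Pi$ is a polynomial functor of finite length in two vector spaces. The monoid $\Gamma$ acts on it. A tensor product of two parameter rings is a parameter ring.

\begin{prop}\label{prop:key}
There exist a parameter ring $C$, elements $\hat a_1,\ldots,\hat a_l\in C\otimes A(\bV)$, and $\Gamma$-equivariant homomorphisms $\eta_s\colon C\to T_s$, defined for almost all $s$, with the following properties. If $\eta\colon C\to\kappa$ is the induced homomorphism and $a_j:=\eta(\hat a_j)$, then
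\begin{enumerate}
\item each $a_j$ is a nonzero element of $\fb$, and $\LM(a_j)=\LM(\hat a_j)$; and
\item the leading monomial of every nonzero element of $\fb$ is divisible by $\tau\LM(a_j)$ for some $j\in[l]$ and $\tau\in\Inc$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma~\ref{lm:higman} provides nonzero $a_1,\ldots,a_l\in\fb$ satisfying (2). It suffices to treat each of them separately and take the tensor product of the resulting parameter rings. So let $a$ be one of them. We are free to replace it by any element of $\fb$ with the same leading monomial.

Let $\mathcal M$ be the set of monomials in $a$. Choose $k$ and $N$ such that these monomials have degree at most $k$ and lie in $A(K^{N|N})$. Consider the space
\[
\Lambda_s:=\kappa_s\mathcal M\ \cap\bigcap_{i\notin X_s(a)}\fb_{s,i}.
\]
Expand the elements $q_{s,i}(u)$, for $u\in\mathcal M$, in $L_s$-bases of the quotients $A_{L_s}(W_s)/\fa_{s,i}$. This exhibits $\Lambda_s$ as the kernel of a matrix with $|\mathcal M|$ columns and possibly infinitely many rows. Its entries are elements of $T_s$ of degree at most $k$ that involve only the basis vectors of $K^{N|N}$.

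By Cramer's rule, $\Lambda_s$ is spanned by vectors whose entries lie in $T_s$, have degree at most $d:=k|\mathcal M|$, and involve only these basis vectors. Since $a_s\in\Lambda_s$, for almost all $s$ one of these vectors has a nonzero coefficient at $\LM(a)$. We replace $a_s$ by that vector. The new $a$ lies in $\fb$ and has the same leading monomial as before.

Let $c_s\in T_s$ be the coefficient of a fixed monomial in $a_s$. The map $g\mapsto gc_s$ from
\[
H:=\Hom(K^N,\bV_0)\oplus\Hom(K^N,\bV_1)
\]
to $T_s$ is polynomial of degree at most $d$. It therefore factors uniquely as $g\mapsto(1,g,\ldots,g^d)$ followed by a linear map $\bigoplus_{i\leq d}S^iH\to T_s$. By uniqueness this linear map is $\Gamma$-equivariant. It sends $(1,g_0,\ldots,g_0^d)$ to $c_s$, where $g_0$ is the inclusion of $K^{N|N}$ into $\bV$.

Neither the space $\bigoplus_{i\leq d}S^iH$ nor this element depends on $s$. We take one copy of the space for each monomial in $\mathcal M$, let $C$ be the symmetric algebra on their direct sum, and let $\hat a$ have the distinguished elements as its coefficients.
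\end{proof}

\subsection{Proof of the Limit Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Take the data of Proposition~\ref{prop:key}, and represent $a_j$ by the sequence $\eta_s(\hat a_j)$.

\smallskip\noindent\emph{The exceptional rows.}
Put $X_s:=\bigcup_jX_s(a_j)$. There is an integer $e$ such that $|X_s|=e$ for almost all $s$. For those $s$ we reorder the ideals of $p_s$ so that $X_s=[e]$. This changes neither $\fb$ nor the set of elements that vanish on $p_s$. By equivariance of $\eta_s$ and $q_{s,i}$,
\begin{equation}\label{eq:contained}
\eta_s(\tau\hat a_j)\in\fb_{s,i}\qquad\text{for all } i>e,\ j\in[l],\ \tau\in\Inc.
\end{equation}
In particular, all $\eta(\tau\hat a_j)$ lie in $\fb$.

For $i\leq e$ the ideal $\fa_{s,i}$ cannot occur infinitely often, since $X_s$ would then be infinite. So it has codimension one, and $q_{s,i}$ restricts to a homomorphism $z_{s,i}\colon A(\bV)\to T_s$. The maps $y_s$ and $z_{s,i}$ kill all odd elements, and the quotients of $B(\bV)$ and $A(\bV)$ by the ideals generated by their odd elements are parameter rings. We tensor $C$ with one copy of the first quotient and $e$ copies of the second, and extend $\eta_s$ accordingly. We then have homomorphisms
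\[
\hat y\colon B(\bV)\to C,\qquad \hat z_1,\ldots,\hat z_e\colon A(\bV)\to C
\]
with $\eta_s\hat y=y_s$ and $\eta_s\hat z_i=z_{s,i}$ for almost all $s$.

\smallskip\noindent\emph{Specialisation.}
Let $\GL$ act diagonally on $\bV_0$ and $\bV_1$. Then $C$ is a finitely generated $\GL$-algebra. The ideals $\ker\eta_s$ are $\GL$-stable and prime, and hence so is $\ker\eta$. By Theorem~\ref{thm:draisma}, $\ker\eta$ is the radical of the ideal generated by the orbits of finitely many elements. These elements lie in $\ker\eta_s$ for almost all $s$, and then $\ker\eta\subseteq\ker\eta_s$.

Let $v_j\in C$ be the leading coefficient of $\hat a_j$. We call $s$ \emph{good} if the data above are defined for $s$, if $\ker\eta\subseteq\ker\eta_s$, and if $\eta_s(v_j)\neq0$ for all $j\in[l]$. Almost all $s$ are good. We will show that $\mathcal P$ vanishes on $p_s$ for every good $s$.

For good $s$ we have $\eta_s(\tau v_j)=\tau\eta_s(v_j)\neq0$ for all $\tau\in\Inc$, because $\tau$ is injective on $T_s$. It follows that $\eta(\tau v_j)\neq0$ as well. Define
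\[
D:=\eta(C)\big[\eta(\tau v_j)^{-1}\ \big|\ j\in[l],\ \tau\in\Inc\big]\subseteq\kappa.
\]
For each good $s$ there is then a homomorphism $\theta_s\colon D\to\kappa_s$ with $\theta_s\eta=\eta_s$.

\smallskip\noindent\emph{Freeness.}
Let $\fd\subseteq D\otimes A(\bV)$ be the ideal generated by all $\eta(\tau\hat a_j)$, and put $\mathcal A_D:=(D\otimes A(\bV))/\fd$. By \eqref{eq:contained} we have $\fd\subseteq\fb$, and
\begin{equation}\label{eq:special}
\theta_s(\fd)\subseteq\fb_{s,i}\qquad\text{for all good $s$ and all } i>e.
\end{equation}
Call a monomial \emph{standard} if it is not divisible by any $\tau\LM(a_j)$. The leading coefficients of the generators of $\fd$ are units in $D$, and the monomials are well-ordered. So by division with remainder the standard monomials span $\mathcal A_D$ over $D$. By Proposition~\ref{prop:key}(2), they are linearly independent over $\kappa$ in $\mathcal A$. Hence they form a basis of $\mathcal A_D$, and for every $k\geq0$ the natural map
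\begin{equation}\label{eq:injective}
\mathcal A_D^{\otimes_Dk}\longrightarrow\mathcal A^{\otimes_\kappa k}
\end{equation}
is injective.

\smallskip\noindent\emph{Conclusion.}
Fix a good $s$, an element $f\in\mathcal P\cap R_n(\bV)$, and an injection $\iota\colon[n]\to\NN$. Apply $\hat y$ to the factor $B(\bV)$ of $f$, and apply $\hat z_{\iota(i)}$ to the $i$th row whenever $\iota(i)\leq e$. This yields an element $\hat f\in C\otimes A(\bV)^{\otimes k}$, where $k$ is the number of remaining rows.

For almost all $s'$ the element $f$ vanishes on $p_{s'}$. By Section~\ref{ssec:generic}, $\eta_{s'}(\hat f)$ then vanishes at every injection $[k]\to\NN\setminus[e]$. Lemma~\ref{lm:product} shows that $\eta(\hat f)$ maps to zero in $\mathcal A^{\otimes_\kappa k}$. By the injectivity of \eqref{eq:injective}, it already maps to zero in $\mathcal A_D^{\otimes_Dk}$.

Applying $\theta_s$ and using \eqref{eq:special}, we find that $\eta_s(\hat f)$ vanishes at every injection $[k]\to\NN\setminus[e]$. In particular, $(y_s\otimes\id)(f)$ vanishes at $\iota$. As $\iota$ was arbitrary, $f$ vanishes on $p_s$.
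\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{The finiteness theorems}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
Write $A$ and $B$ as quotients of $S(K^r\oplus V^{\oplus m})$ and $S(Q)$. Configurations pull back along these surjections, and an equation vanishes on a configuration if and only if a lift vanishes on the pullback. So we may assume that $A$ and $B$ are these free algebras.

Suppose that no finite subset of $\mathcal F$ suffices. Then we can recursively choose $f_1,f_2,\ldots\in\mathcal F$ and configurations $p_1,p_2,\ldots$ such that $f_1,\ldots,f_{s-1}$ vanish on $p_s$ but $f_s$ does not. Each $f_t$ vanishes on all $p_s$ with $s>t$, and so belongs to the set $\mathcal P$ of Theorem~\ref{thm:limit}. By that theorem there is an $s$ such that all $f_t$ vanish on $p_s$. This contradicts the choice of $f_s$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
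Let $I^{(1)}\subseteq I^{(2)}\subseteq\ldots$ be $G$-radical ideals with union $J$. Apply Theorem~\ref{thm:geom} to $\mathcal F=J(\bV)$. The finite set $\mathcal F_0$ lies in some $I^{(t)}(\bV)$. Hence $J$ vanishes on every configuration on which $I^{(t)}$ vanishes, and Proposition~\ref{prop:null} gives $J=I^{(t)}$.

Intersections of $G$-primes are $G$-radical, so the $G$-spectrum is Noetherian. For the last statement, suppose that $I$ is maximal among the $G$-radical ideals that are not finite intersections of $G$-primes. Then $I$ is proper and not $G$-prime, so $J_1J_2\subseteq I$ for some $G$-ideals $J_1,J_2\not\subseteq I$. The colon ideals $I':=(I:J_2)$ and $I'':=(I:I')$ are $G$-radical and strictly contain $I$. Since $(I'\cap I'')^2\subseteq I$, we have $I=I'\cap I''$, a contradiction.
\end{proof}

\subsection{The two embeddings}\label{ssec:limitsproof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
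(1) The algebra $C$ is a quotient of the symmetric algebra on a finite direct sum of tensor powers of $V$. We take preimages of ideals and homogenise them with one extra $\GL$-invariant variable. This embeds the poset of $\GL$-ideals of $C$ into the poset of those $\GL$-ideals of
\[
S(P),\qquad P=V^{\otimes d_1}\oplus\cdots\oplus V^{\otimes d_k},\quad d_i\geq0,
\]
that are homogeneous for the grading $S(P)=\bigoplus_nS^nP$.

Let $A:=A_1\otimes\cdots\otimes A_k$, where $A_i=S(V^{\oplus d_i})$ if $d_i>0$ and $A_i=K[t]$ if $d_i=0$. Grade $A$ by the degrees in all the generating copies of $V$ and $K$. Then $P$ is the sum of the graded pieces of $A$ in certain degrees $\alpha_1,\ldots,\alpha_k$, which are nonzero $0/1$-vectors with disjoint supports. In the special case $C=S(S^dV)$, all $\GL$-ideals are already homogeneous, and we take instead $P=S^dV$, $A=S(V)$, $k=1$ and $\alpha_1=d$. In both cases the $\alpha_i$ are nonzero and pairwise incomparable.

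Let $\rho\colon A\to K\oplus P\subseteq S(P)$ be the projection onto the degrees $0,\alpha_1,\ldots,\alpha_k$. Define a linear map
\[
\mu\colon A^{\otimes\NN}\to S(P),\qquad a_1\otimes\cdots\otimes a_n\mapsto\rho(a_1)\cdots\rho(a_n).
\]
It is $\Sym$-invariant and $\GL$-equivariant. So for a homogeneous $\GL$-ideal $J\subseteq S(P)$,
\[
\Phi(J):=\{f\mid\mu(af)\in J\text{ for all }a\in A^{\otimes\NN}\}
\]
is a $G$-ideal, and $\Phi$ preserves inclusions.

Let $f\in P^{\otimes n}$, and let $a=a_1\otimes\cdots\otimes a_N$ with $N\geq n$ and all $a_i$ homogeneous. As the $\alpha_i$ are incomparable, $\mu(af)=0$ unless $a_1,\ldots,a_n$ are scalars. In that case $\mu(af)$ is a multiple of $\mu(f)$. Hence $f\in\Phi(J)$ if and only if $\mu(f)\in J$. It follows that
\[
\mu\big(\Phi(J)\cap P^{\otimes n}\big)=J\cap S^nP\qquad\text{for all }n,
\]
so $\Phi$ is an embedding of posets.

For Example~\ref{ex:forms} we also check that $\Phi$ takes $\GL$-primes to $G$-primes. The map $\mu$ is multiplicative on elements supported on disjoint sets of rows. Hence, for $G$-ideals $I$ and $I'$, the inclusion $II'\subseteq\Phi(J)$ implies $\mu(I)\mu(I')\subseteq J$. If $J$ is $\GL$-prime, it follows that, say, $\mu(I)\subseteq J$, and then $I\subseteq\Phi(J)$.

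(2) Send a proper $\GL$-ideal $J\subseteq C$ to the kernel of $C^{\otimes\NN}\to(C/J)^{\otimes\NN}$. This preserves inclusions, and $J$ is recovered by intersecting with the first row. Any two nonzero $G$-ideals of $(C/J)^{\otimes\NN}$ contain nonzero elements supported on disjoint sets of rows, and the product of such elements is nonzero. So the kernel is $G$-prime.
\end{proof}

\end{document}
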